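\documentclass[a4paper, 12pt]{article}

\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{cond}{Condition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\unif}{{\sf Unif}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\UU}{\mathbb{U}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\M}{\mathscr{M}}

\title{A short proof of consistency for a recursive estimator of mixing distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\em Predictive recursion} (PR) estimates the mixing distribution of a mixture model in one pass through the data. A theorem of Dixit and Martin says that, under a weak integrability condition, the Kullback--Leibler divergence of the PR mixture from the true density converges almost surely to the smallest value the model allows. In this paper, we give a short and elementary proof. It tracks the divergence between the PR estimate and a reference distribution, which is reset to the estimate whenever the estimate fits well enough. No martingale convergence theorem, compactness argument, or analysis of fixed points is needed. The proof allows larger weights and a non-compact support, and it identifies the limit without any continuity of the kernel.
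\end{abstract}

\section{Introduction}

A mixture model represents a density as an average of simpler ones,
\begin{equation}
\label{eq:mixture}
m_P(x) = \int_\UU k(x \mid u) \, P(du).
\end{equation}
The kernel densities $k(\cdot \mid u)$ are given, and the mixing distribution $P$ has to be learned from independent observations $X_1,X_2,\ldots$. Their common density $m^\star$ need not be of the form \eqref{eq:mixture}, so the most one can ask of an estimator is that it eventually fit $m^\star$ as well as any mixture does.

The {\em predictive recursion} (PR) algorithm \citep{newtonetal1998, newton2002} updates an estimate of $P$ one observation at a time. Its consistency was proved for finite $\UU$ by \citet{ghoshtokdar2006} and \citet{martinghosh2008}, for general correctly specified models by \citet{tmg2009}, and for misspecified models by \citet{martintokdar2009}. The last two papers need a moment bound on ratios of kernels, which fails when the support of $k(\cdot \mid u)$ varies with $u$. The main theorem of \citet{dixitmartin2021} replaces this bound with a much weaker one.\footnote{All numbering and comments refer to the arXiv version of that paper.}

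The proofs for general $\UU$ have two stages. The first expands the Kullback--Leibler divergence between {\em mixtures} and shows by martingale theory that it converges. The second identifies the limit. For the second stage, \citet{tmg2009} expand another divergence, between {\em mixing distributions}, and apply martingale convergence again. \citet{dixitmartin2021}, whose first stage rests on the theorem of \citet{robbinssiegmund}, instead extract weakly convergent subsequences and study the fixed points of the mean update.

Here we show that one expansion, used only in expectation, is enough. The expansion is that of the divergence of the PR estimate from a reference mixing distribution. We reset the reference to the current estimate each time the estimate reaches a target level of fit. The weighted excesses over that level are then summable. Since one PR step can worsen the fit only slightly, the excesses tend to zero.

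The ingredients have precedents. With the true mixing distribution as a fixed reference, the expansion is equation~(5) of \citet{tmg2009}, which builds on \citet{ghoshtokdar2006}. With an arbitrary fixed reference, it is the regret analysis of the Prod and Soft-Bayes algorithms \citep{cms2007, orseau2017}; the latter is PR on a finite set. The lower bound on the PR mixture that controls the remainder comes from \citet{dixitmartin2021}. In convex optimization, last iterates have been studied by comparison with earlier iterates \citep{shamirzhang2013}, with moving reference points \citep{zamaniglineur2023}, and with sublevel sets \citep{beretta2026}. The passage from summability to convergence is a special case of a lemma of \citet{alber1998}. Our contribution is the resetting rule, used to make these pieces into a complete proof for PR. None of the cited results is assumed in the proof.

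Section~\ref{S:pr} recalls the algorithm and its target. Section~\ref{S:results} states the theorem and explains the idea of the proof. Section~\ref{S:monotone} checks the conditions for mixtures of uniforms, and Section~\ref{S:discuss} concludes. The proofs are in the Appendix.

\section{Background on PR}
\label{S:pr}

Let $\UU$ be a separable metric space and let $k$ be jointly measurable. Given an initial distribution $P_0$ and weights $w_n \in (0,1)$, PR computes
\begin{equation}
\label{eq:pr}
P_n(du) = \Bigl\{ 1 - w_n + w_n \frac{k(X_n \mid u)}{m_{n-1}(X_n)} \Bigr\} \, P_{n-1}(du), \quad n \geq 1,
\end{equation}
where $m_n = m_{P_n}$. For the recursion to be defined, $m_0$ must be positive $m^\star$-almost everywhere, and we assume this throughout. We write $K$ for the Kullback--Leibler divergence, both between densities and between distributions on $\UU$:
\[ K(m^\star, m) = \int \log(m^\star/m) \, m^\star \, dx, \qquad K(Q,P) = \int \log(dQ/dP) \, dQ. \]

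By \eqref{eq:pr}, every $P_n$ has the same null sets as $P_0$. The model that PR fits is therefore described by
\[ \P = \{P: P \ll P_0\} \quad \text{and} \quad \M = \{m_P: P \in \overline{\P}\}, \]
where $\overline{\P}$ is the set of weak limits of sequences in $\P$. When $P_0$ has a positive density with respect to a dominating measure, $\P$ is the usual class of all distributions dominated by that measure \citep[e.g.,][Sec.~3.1]{martintokdar2011}. When $P_0$ has support $\UU$, the class $\M$ contains every mixture \eqref{eq:mixture}. Indeed, any $P$ is the weak limit of $\int P_0(\cdot \mid N_{u,t}) \, P(du)$ as $t \to \infty$, where $N_{u,t}$ is the open ball of radius $1/t$ around $u$. Like \citet{dixitmartin2021}, we assume throughout that $K(m^\star, m) < \infty$ for some $m \in \M$.

\citet{martintokdar2009} obtain $K(m^\star, m_n) \to \inf_{m \in \M} K(m^\star, m)$ almost surely when $\overline{\P}$ is weakly compact, the kernel is bounded and continuous in $u$, and
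\begin{equation}
\label{eq:old}
\sum_n w_n = \infty, \quad \sum_n w_n^2 < \infty, \quad \sup_{u, v \in \UU} \int \Bigl\{ \frac{k(x \mid u)}{k(x \mid v)} \Bigr\}^2 m^\star(x) \, dx < \infty.
\end{equation}
Here a ratio with zero denominator is read as $\infty$. A weaker form of continuity, introduced by \citet{dixitmartin2021} to cover uniform kernels, is
\begin{equation}
\label{eq:kernel}
R_t \to R \text{ weakly} \quad \Longrightarrow \quad m_{R_t} \to m_R \text{ almost everywhere}.
\end{equation}

\section{Consistency results}
\label{S:results}

\subsection{Conditions}

\begin{cond}
\label{cond:weights}
The weights are $w_n = a(n+1)^{-1}$, with $0 < a < \frac12$.
\end{cond}

\begin{cond}
\label{cond:integrable}
The following constant is finite:
\[ B = \sup_{u \in \UU} \int \Bigl\{ \frac{k(x \mid u)}{m_0(x)} \Bigr\}^2 m^\star(x) \, dx. \]
\end{cond}

Condition~\ref{cond:integrable} is the integrability condition of \citet{dixitmartin2021}, unchanged. Their other two conditions are that the weights have the above form with $a < \frac29$ and that $\UU$ is compact, so their conditions imply ours.

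\subsection{Main results}

\begin{thm}
\label{thm:main}
Under Conditions~\ref{cond:weights}--\ref{cond:integrable},
\begin{equation}
\label{eq:limit}
K(m^\star, m_n) \to \inf_{P \in \P} K(m^\star, m_P) \quad \text{almost surely}.
\end{equation}
For kernels satisfying \eqref{eq:kernel}, this limit equals $\inf_{m \in \M} K(m^\star, m)$, and so it is zero when $m^\star \in \M$.
\end{thm}

\begin{proof}
See Appendix~\ref{SS:proof.thm}.
\end{proof}

To see the idea, write $\kappa(P) = K(m^\star, m_P)$ and fix a reference $Q$ with $K(Q,P_0) < \infty$. Up to a summable error, step $n$ lowers the divergence $K(Q, \cdot)$ by at least $w_n\{\kappa(P_{n-1}) - \kappa(Q)\}$ on average. A minimizer of $\kappa$ may be singular with respect to $P_0$, or may not exist, so $Q$ can only be taken nearly optimal. These terms can then have either sign, and a bound on their sum says nothing about occasional large values. So, whenever $\kappa(P_n) \leq \kappa(Q)$, we make $P_n$ itself the reference. This drops the divergence to zero and keeps the reference at least as good as $Q$. No term is negative any more, and we get
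\[ \sum_n w_n \{\kappa(P_{n-1}) - \kappa(Q)\}^+ < \infty \quad \text{almost surely}. \]
Step $n$ can raise $\kappa$ by at most $2w_n$, so the positive parts must tend to zero.

Theorem~1 of \citet{dixitmartin2021} gives the limit as $\inf_{m \in \M} K(m^\star,m)$, but it does not specify $\P$, and \eqref{eq:kernel} is stated there only for a corollary. Some such provisions have to be read into that statement. The class $\P$ must be tied to $P_0$, because PR started at a point mass never moves. Some continuity is also needed, as the following example shows. Let $P_0$ be uniform on $\UU = [0,1]$, and let
\[ m^\star(x) = k(x \mid 0) = \unif(x \mid 0, 1), \qquad k(x \mid u) = \unif(x \mid 0, 2) \quad \text{for $u > 0$}. \]
Then $\UU$ is compact, $B = 4$, and $m^\star \in \M$, yet $K(m^\star, m_n) = \log 2$ for all $n$.

Nothing is lost by making these points explicit. The limit \eqref{eq:limit} is proved under their stated conditions alone. Hence, for any kernel and any choice of model class, their conclusion holds exactly when the infimum over that class equals the one in \eqref{eq:limit}. In particular, if $P_0$ has support $\UU$ and \eqref{eq:kernel} holds, then the limit is the infimum over all mixtures, and so over any class of mixtures that contains the estimates $m_n$.

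The proof has two further consequences. The first says exactly which densities PR estimates consistently.

\begin{cor}
\label{cor:iff}
Under Conditions~\ref{cond:weights}--\ref{cond:integrable}, $K(m^\star, m_n) \to 0$ almost surely if and only if $m^\star$ lies in the $L_1$ closure of $\{m_P: P \in \P\}$.
\end{cor}

\begin{proof}
See Appendix~\ref{SS:proof.iff}.
\end{proof}

The second recovers the convergence theorem of \citet{martintokdar2009}, without its compactness assumption.

\begin{cor}
\label{cor:old}
Theorem~\ref{thm:main} remains true with \eqref{eq:old} in place of Conditions~\ref{cond:weights}--\ref{cond:integrable}.
\end{cor}

\begin{proof}
See Appendix~\ref{SS:proof.old}.
\end{proof}

\section{Application: Monotone density estimation}
\label{S:monotone}

The non-increasing densities on $(0,\infty)$ are the mixtures of the kernels $k(x \mid u) = u^{-1} 1_{[0,u]}(x)$ \citep{williamson1956}. This is the motivating example of \citet{dixitmartin2021}, and their verification of the conditions carries over. Take $\UU = [\ell, L]$ with $0 < \ell < L$, let $m^\star$ be a bounded non-increasing density on $[0,L]$, and let $P_0$ have support $\UU$ and an atom of mass $p > 0$ at $L$.

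Then $m_0 \geq p/L$ on $[0,L]$ and $k \leq 1/\ell$, so $K(m^\star, m_0) < \infty$ and Condition~\ref{cond:integrable} holds. The bounded function $u \mapsto k(x \mid u)$ is continuous except at $u = x$. Thus $R_t \to R$ weakly gives $m_{R_t}(x) \to m_R(x)$ unless $x$ is one of the countably many atoms of $R$, which proves \eqref{eq:kernel}. By Theorem~\ref{thm:main}, for every $a \in (0,\frac12)$, the divergence $K(m^\star, m_n)$ converges almost surely to its infimum over all mixtures of uniforms with scales in $[\ell, L]$.

\section{Conclusion}
\label{S:discuss}

Consistency of PR follows from two properties of the update. On average, and up to a summable error, it moves toward any mixing distribution that fits better than the current estimate. It also retains a fraction $1-w_n$ of the current estimate, so the fit cannot deteriorate quickly. The topology of $\UU$ plays no part in the convergence, and is used only to rewrite the limit as an infimum over a weak closure.

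The restriction $a < \frac12$ comes from the worst-case bound $m_{n-1} \geq n^{-a} m_0$. We do not know whether Condition~\ref{cond:integrable} suffices for all weights with $\sum_n w_n = \infty$ and $\sum_n w_n^2 < \infty$.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{SS:proof.thm}

Write $\kappa(P) = K(m^\star, m_P)$ and $\A_n = \sigma(X_1,\ldots,X_n)$. The inequality $\log y \leq y - 1$ gives
\begin{equation}
\label{eq:log}
-\log(1+t) \leq -t + \frac{t^2}{1+t} \leq -t + 2t^2, \quad t \geq -\tfrac12,
\end{equation}
and, for any $R$ with $\kappa(R) < \infty$,
\begin{equation}
\label{eq:tangent}
\kappa(P_n) - \kappa(R) \leq \int \Bigl( \frac{m_R}{m_n} - 1 \Bigr) \, m^\star \, dx.
\end{equation}
Such an $R$ exists by assumption. For $n=0$, the right side of \eqref{eq:tangent} is at most $B^{1/2}$ by Cauchy--Schwarz, so $\kappa(P_0) < \infty$. Next, $m_n \geq (1-w_n) \, m_{n-1}$ by \eqref{eq:pr}. We have $-\log(1-w_n) \leq 2w_n$ by \eqref{eq:log}, and $1 - w_n \geq \{n/(n+1)\}^a$ by Bernoulli's inequality. Hence
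\begin{equation}
\label{eq:slow}
\kappa(P_n) \leq \kappa(P_{n-1}) + 2w_n \quad \text{and} \quad m_{n-1} \geq n^{-a} m_0.
\end{equation}

Fix a distribution $Q \in \P$ with $dQ/dP_0$ bounded and $\kappa(Q) < \infty$, and define the excess
\[ e_n = \max\{ \kappa(P_n) - \kappa(Q), \, 0 \}. \]

\medskip
\noindent{\em Step 1: the weighted excesses are summable.}
Define the references by $Q_{-1} = Q$ and, for $n \geq 0$,
\[ Q_n = \begin{cases} P_n & \text{if $e_n = 0$,} \\ Q_{n-1} & \text{if $e_n > 0$.} \end{cases} \]
Then $Q_n$ is determined by $X_1,\ldots,X_n$, and $\kappa(Q_n) \leq \kappa(Q)$ by induction. Put $D_n = K(Q_n, P_n)$. Checking the two cases gives
\begin{equation}
\label{eq:reset}
D_n \leq K(Q_{n-1}, P_n) \quad \text{and} \quad e_n \leq \kappa(P_n) - \kappa(Q_n).
\end{equation}
Let $Y_n(u) = k(X_n \mid u)/m_{n-1}(X_n) - 1 \geq -1$, so that $dP_n/dP_{n-1} = 1 + w_n Y_n$. By \eqref{eq:reset} and \eqref{eq:log},
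\begin{equation}
\label{eq:step}
\begin{split}
D_n & \leq D_{n-1} - \int \log(1 + w_n Y_n) \, dQ_{n-1} \\
& \leq D_{n-1} - w_n \int Y_n \, dQ_{n-1} + 2 w_n^2 \int Y_n^2 \, dQ_{n-1}.
\end{split}
\end{equation}
Since $X_n$ has density $m^\star$ and is independent of $\A_{n-1}$, Tonelli's theorem gives
\begin{align}
\E\Bigl( \int Y_n \, dQ_{n-1} \Bigm| \A_{n-1} \Bigr) & = \int \Bigl( \frac{m_{Q_{n-1}}}{m_{n-1}} - 1 \Bigr) \, m^\star \, dx \geq e_{n-1}, \label{eq:first} \\
\E\Bigl( \int Y_n^2 \, dQ_{n-1} \Bigm| \A_{n-1} \Bigr) & \leq 1 + \sup_{u} \int \frac{k^2(x \mid u)}{m_{n-1}^2(x)} \, m^\star(x) \, dx \leq 1 + B n^{2a}. \label{eq:second}
\end{align}
Here \eqref{eq:first} uses \eqref{eq:tangent} and \eqref{eq:reset}, while \eqref{eq:second} uses \eqref{eq:slow} and Condition~\ref{cond:integrable}. Every term in \eqref{eq:step} is integrable, by \eqref{eq:second} and induction from $D_0 \leq K(Q, P_0) < \infty$. Take expectations in \eqref{eq:step}, sum over $n$, and use $D_n \geq 0$ to get
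\[ \E \sum_{n \geq 1} w_n e_{n-1} \leq K(Q, P_0) + 2 \sum_{n \geq 1} w_n^2 (1 + B n^{2a}). \]
The right side is finite because $a < \frac12$. Thus $\sum_n w_n e_{n-1} < \infty$ almost surely.

\medskip
\noindent{\em Step 2: the excesses tend to zero.}
Fix a sample path on which this sum is finite. Since $\sum_n w_n = \infty$, we have $\liminf_j e_j = 0$. By \eqref{eq:slow}, $e_i \leq e_{i-1} + 2w_i$. Squaring and summing gives
\[ \sup_{n > j} e_n^2 \leq e_j^2 + 4 \sum_{i > j} (w_i e_{i-1} + w_i^2). \]
The right side tends to zero along a subsequence of $j$, so $e_n \to 0$. That is,
\begin{equation}
\label{eq:limsup}
\limsup_n \kappa(P_n) \leq \kappa(Q) \quad \text{almost surely}.
\end{equation}

\medskip
\noindent{\em Step 3: such distributions $Q$ approach the infimum.}
Suppose that mixtures $m_{R_t}$ converge almost everywhere to a density $m$, and let $0 < \delta < 1$. The functions $\log[m^\star / \{(1-\delta) m_{R_t} + \delta m_0\}]$ are bounded above by $\log\{m^\star/(\delta m_0)\}$, which is $m^\star$-integrable because $\kappa(P_0) < \infty$. By Fatou's lemma,
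\begin{equation}
\label{eq:fatou}
\limsup_t \kappa\bigl( (1-\delta) R_t + \delta P_0 \bigr) \leq K(m^\star, m) - \log(1-\delta).
\end{equation}

Given $R \in \P$, let $R_t$ have $P_0$-density proportional to $\min(dR/dP_0, t)$. Then $m_{R_t} \to m_R$ by monotone convergence, and each $(1-\delta) R_t + \delta P_0$ has a bounded density. Letting $\delta \to 0$ in \eqref{eq:fatou} shows that $\kappa(Q)$ in \eqref{eq:limsup} can be taken arbitrarily close to $\inf_\P \kappa$. Applying \eqref{eq:limsup} to a sequence of such $Q$ gives $\limsup_n \kappa(P_n) \leq \inf_\P \kappa$ almost surely. Since every $P_n$ is in $\P$, this proves \eqref{eq:limit}.

Finally, given $R \in \overline{\P}$, take $R_t \in \P$ converging weakly to $R$. Under \eqref{eq:kernel}, the bound \eqref{eq:fatou} applies with $m = m_R$, and letting $\delta \to 0$ gives $\inf_\P \kappa \leq \kappa(R)$. So the infima over $\P$ and $\overline{\P}$ agree. \qed

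\subsection{Proof of Corollary~\ref{cor:iff}}
\label{SS:proof.iff}

If $m^\star$ is in the $L_1$ closure, then $m_{R_t} \to m^\star$ almost everywhere for some sequence $R_t \in \P$. By \eqref{eq:fatou} with $m = m^\star$, the limit in \eqref{eq:limit} is zero. Conversely, if $K(m^\star, m_n) \to 0$, then $m_n \to m^\star$ in $L_1$ by Pinsker's inequality, and $P_n \in \P$. \qed

\subsection{Proof of Corollary~\ref{cor:old}}
\label{SS:proof.old}

Let $C$ be the supremum in \eqref{eq:old}. Jensen's inequality gives $m_P(x)^{-2} \leq \int k(x \mid v)^{-2} \, P(dv)$ for every $P$. So Condition~\ref{cond:integrable} holds, and \eqref{eq:second} holds with $C$ in place of $Bn^{2a}$, without any use of the second bound in \eqref{eq:slow}. Let $\bar w = \max_n w_n < 1$. With the constant $2$ replaced by $(1 - \bar w)^{-1}$, the inequality \eqref{eq:log} holds for $t \geq -\bar w$, and the first bound in \eqref{eq:slow} holds as well. The rest of the proof needs only $\sum_n w_n = \infty$ and $\sum_n w_n^2 < \infty$. \qed

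\end{document}
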